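# A short proof of the Fonf–Rubin reconstruction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fonf and Rubin showed how to recover a first countable space from a locally moving group of homeomorphisms, assuming neither local compactness nor the existence of small sets. We prove their theorem from first principles, under weaker hypotheses. The homeomorphism is written down directly: $x$ corresponds to $y$ when the subgroups supported near $x$ and near $y$ never commute. Rubin's reconstruction of the regular open algebra is not assumed. We also give short proofs of their applications to locally convex spaces and of their non-shrinking theorem.

## 1. Introduction

All spaces are Hausdorff, neighbourhoods are open, and actions are faithful and by homeomorphisms. For an action of $G$ on $X$ and an open set $U$, put
$$\operatorname{supp}_X g=\{x: gx\ne x\},\qquad G_U=\{g\in G:\operatorname{supp}_X g\subseteq U\}.$$
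The action is *locally moving* if $G_U\neq1$ for every nonempty open $U$. In that case $X$ has no isolated points. Let $D(X)$ be the set of points whose orbit is somewhere dense.

Following [FR], an open set $S$ is *flexible* if it has a dense subset $S_0$ with the following property. For every infinite $A\subseteq S_0$ without accumulation points in $X$, there is a nonempty open $V\subseteq X$ such that, for every nonempty open $W\subseteq V$, some $g\in G$

> is the identity near infinitely many points of $A$, and maps infinitely many points of $A$ into $W$.

Call $S$ *weakly flexible* if we require only that $g$

> fixes infinitely many points of $A$, and maps infinitely many points of $A$ into $W\cup(X\setminus S)$.

Our hypotheses are the following.

* **(H1)** $X$ is regular and first countable, and the action is locally moving.
* **(H2)** Any two distinct points of $D(X)$ can be labelled $x,x'$ so that $\{gx: g\in G\text{ is the identity near }x'\}$ is somewhere dense.
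* **(H3)** Every nonempty open set contains a nonempty weakly flexible open set.

**Theorem 1.** *If $G$ acts on $X$ and on $Y$, and both actions satisfy (H1)–(H3), then there is a $G$-equivariant homeomorphism $D(X)\to D(Y)$.*

This contains both parts of the main theorem of Fonf and Rubin [FR, Theorem 2.3]. An isomorphism between two homeomorphism groups gives two actions of one group, and equivariance says that the homeomorphism induces that isomorphism.

* Their part (b) assumes (H1), (H2), that $D(X)$ is dense, and that flexible sets cover $X$. Open subsets of flexible sets are flexible, so (H3) holds.
* Their part (a) assumes the condition in (H2) for all ordered pairs of distinct points of $X$. Then $D(X)=X$, and we obtain a homeomorphism $X\to Y$. Their Theorem B is a special case.

### Previous work

Rubin [Ru89, Ru96] proved the reconstruction theorem for locally compact spaces. Rubin and Yomdin [RY] treated open subsets of normed spaces using *small sets*, that is, nonempty open sets that the group can map into each of their nonempty open subsets. Fonf and Rubin removed the need for small sets. Ben-Ami [B] proved a related theorem for completely metrizable spaces with orbits of second category.

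The simplest previous proof of the Fonf–Rubin theorem that I know has two stages.

1. One applies Rubin's theorem that a locally moving group determines the Boolean algebra of regular open sets. The shortest treatment I know of its essential content is by Belk, Elliott and Matucci [BEM, §§1–2]; see also [KK] and the recent [G]. It introduces an "algebraic disjointness" relation, proves that $G_U$ has infinite exponent, and identifies certain subgroups $G_U$ as centralizers of sets of twelfth powers.
2. One codes points by infinite disjoint families of regular open sets. Convergence of a family, equality of limits, and membership of a limit in an open set are then each characterized algebraically [FR, §2].

### What is new

Sections 2 and 3 replace both stages and quote no reconstruction result.

* For the first stage we keep Rubin's double commutator and pigeonhole argument ([Ru96], [BEM, Proposition 1.1]). We apply it to two actions at once, and to an orbit of a subgroup instead of an element. Solvability of $\mathrm{Sym}(4)$ then replaces algebraic disjointness, twelfth powers and the exponent lemma.
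* For the second stage we define the graph of the homeomorphism outright. Flexibility is used once, to produce a cluster point, as in [FR]. There are no Boolean algebras, ultrafilters or codes for points.

Sections 4 and 5 are not needed for Theorem 1. They prove the other main results of [FR], namely Theorems C, D and 3.1. The weaker hypothesis (H3) lets one explicit formula handle all the applications. The non-shrinking theorem is proved without renorming, separable reduction, dimension theory or the Borsuk–Ulam theorem.

Numbering and comparisons refer to the arXiv version of [FR].

## 2. Disjoint supports

Write $[f,g]=fgf^{-1}g^{-1}$, and let $H^{(n)}$ be the $n$-th derived subgroup of $H$. Elements with disjoint supports commute. The first lemma is standard.

**Lemma 1.** *In a locally moving action, suppose that $h\in G$ moves a point of the open set $U$. Then:*

*(i) for each $n\ge0$, the element $h$ does not centralize $G_U^{(n)}$;*

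*(ii) there are $f_1,f_2\in G_U$ with $1\ne[f_1,[f_2,h]]\in G_U$.*

*Proof.* Choose a nonempty open $W\subseteq U$ with $hW\cap W=\emptyset$. Since $hG_Wh^{-1}=G_{hW}$, no nontrivial element of $G_W$ commutes with $h$.

Thus (i) holds for $n$ provided $G_O^{(n)}\ne1$ for all nonempty open $O$. This is true for $n=0$. If it is true for $n$, then (i), applied to a nontrivial element of $G_O^{(n)}$, shows that $G_O^{(n)}$ is nonabelian. So it is true for $n+1$.

For (ii), take noncommuting $f_1,f_2\in G_W$. Then $[f_2,h]=f_2f'$, where $f'\in G_{hW}$ commutes with $G_W$. Hence $[f_1,[f_2,h]]=[f_1,f_2]$. ∎

Now let $G$ have locally moving actions on $X$ and $Y$. For open $U\subseteq X$, define
$$U^*=\bigcup_{g\in G_U}\operatorname{supp}_Y g\ \subseteq Y.$$
This set is open, and nonempty if $U$ is. The operation preserves inclusions, and $(gU)^*=gU^*$. For open $V\subseteq Y$, define $V^*\subseteq X$ in the same way. Everything below also holds with $X$ and $Y$ exchanged.

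Lemma 1(i) with $n=0$, applied in each space, gives
$$U^*\cap V\ne\emptyset\iff[G_U,G_V]\ne1\iff U\cap V^*\neq\emptyset.\tag{1}$$

**Lemma 2.** *If $U,W\subseteq X$ are disjoint open sets, then $U^*$ and $W^*$ are disjoint.*

*Proof.* Suppose that $O=U^*\cap W^*$ is nonempty. By (1), some element of $G_O$ moves a point of $U$. By Lemma 1(i) it does not centralize $G_U^{(3)}$, so $G_U^{(3)}$ moves some $y\in O$. Since $\mathrm{Sym}(4)^{(3)}=1$, the orbit $G_Uy$ has at least five points. Choose $a_1,\dots,a_5\in G_U$ and a neighbourhood $V\subseteq O$ of $y$ such that the sets $a_iV$ are pairwise disjoint.

By (1), some $h\in G_V$ moves a point of $W$. Lemma 1(ii) gives $f_1,f_2\in G_W$ with
$$1\neq k=[f_1,[f_2,h]]\in G_W.$$
In general, $\operatorname{supp}[f,g]\subseteq\operatorname{supp}g\cup f(\operatorname{supp}g)$. Hence $\operatorname{supp}_Yk$ is covered by the four sets $fV$ with $f\in\{1,f_1,f_2,f_1f_2\}$.

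The $a_i$ commute with $G_W$, hence with $k$ and with these $f$. Pick $z\in\operatorname{supp}_Yk$. Each $a_i^{-1}z$ lies in $\operatorname{supp}_Yk$, so for some $i\neq j$ the points $a_i^{-1}z$ and $a_j^{-1}z$ lie in the same $fV$. Then $f^{-1}z\in a_iV\cap a_jV$, a contradiction. ∎

Take $W=X\setminus\overline U$. Then $W^*$ misses $U^*$, so $W$ misses $U^{**}$ by (1). That is,
$$U^{**}\subseteq\overline U.\tag{2}$$

## 3. Proof of Theorem 1

For $x\in X$, define the closed set
$$F(x)=\bigcap_{U\ni x}\overline{U^*}\ \subseteq Y,$$
and define $F(y)\subseteq X$ likewise for $y\in Y$. By (1), $y\in F(x)$ means that $[G_U,G_V]\ne1$ for all neighbourhoods $U$ of $x$ and $V$ of $y$. Therefore
$$y\in F(x)\iff x\in F(y),\qquad\text{and}\qquad F(gx)=gF(x).$$

Fix $x\in D(X)$ and a nonempty open set $O\subseteq\overline{Gx}$.

**Step 1. $F(x)$ has empty interior.**

Let $V\subseteq Y$ be nonempty and open. Since $X$ has no isolated points, some nonempty open $W\subseteq V^*$ misses some neighbourhood $U$ of $x$. The open set $W^*$ meets $V$ by (1), and misses $\overline{U^*}$ by Lemma 2. So $V\not\subseteq F(x)$.

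**Step 2. For every nonempty open $S\subseteq O^*$, there are $g\in G$ and a neighbourhood $U$ of $gx$ with $\overline{U^*}\subseteq S$. Consequently $F(x)\subseteq D(Y)$.**

Choose a nonempty open $T$ with $\overline T\subseteq S$. By (1), the set $U=T^*$ meets $O$, so it contains some $gx$. By (2), $\overline{U^*}\subseteq\overline T\subseteq S$. In particular $gF(x)\subseteq S$. As $S$ was arbitrary, the orbit of each point of $F(x)$ is dense in $O^*$.

**Step 3. If an open set $P\subseteq Y$ meets $U^*$ for every neighbourhood $U$ of $x$, then $\overline P$ meets $F(x)$.**

Choose a nonempty weakly flexible $S\subseteq O^*$, with its dense subset $S_0$. By Step 2, after replacing $(x,P)$ by a translate, $x$ has a decreasing neighbourhood base $(U_n)$ with $U_1^*\subseteq S$. Pick
$$a_n\in U_n^*\cap P\cap S_0.$$
Any cluster point of this sequence lies in $F(x)\cap\overline P$.

Suppose there is none. Then $A=\{a_n:n\ge1\}$ is infinite and has no accumulation points. Let $V$ be given by weak flexibility. By Step 1, $W=V\setminus\overline{U_N^*}$ is nonempty for some $N$. Both $W$ and $Y\setminus S$ miss $U_N^*$. Hence some $g$ fixes infinitely many points of $A$ and maps infinitely many outside $U_N^*$.

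Each $U_n^*$ contains all but finitely many points of $A$, so it meets $gU_n^*$. By Lemma 2, $U_n$ meets $gU_n$ for every $n$, and therefore $gx=x$. Then $gU_n\subseteq U_N$ for some $n$. Thus $g$ maps all but finitely many points of $A$ into $U_N^*$, a contradiction.

**Step 4. $F(x)$ is a single point.**

It is nonempty by Step 3 with $P=Y$. Suppose it contains two points. They lie in $D(Y)$, so we may label them $y,y'$ as in (H2).

Let $g$ be the identity on a neighbourhood $V$ of $y'$. By Lemma 2, the open set $(\operatorname{supp}_Yg)^*$ misses $\overline{V^*}$. The first set contains $\operatorname{supp}_Xg$, and the second contains $x$. Hence $gx=x$, and so $gy\in F(x)$. By (H2), the closed set $F(x)$ has nonempty interior, contrary to Step 1.

**Conclusion.** Write $F(x)=\{\tau(x)\}$. By symmetry, $\tau$ is an equivariant bijection $D(X)\to D(Y)$.

Let $V$ be a neighbourhood of $\tau(x)$. The closure of $P=Y\setminus\overline V$ misses $F(x)$. So Step 3 gives a neighbourhood $U$ of $x$ with $U^*\subseteq\overline V$, and
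$$\tau(U\cap D(X))\subseteq\overline{U^*}\subseteq\overline V.$$
Since $Y$ is regular, $\tau$ is continuous. By symmetry, so is $\tau^{-1}$. ∎

*Remark.* First countability and (H3) are used only in Step 3. For locally compact spaces that step follows from compactness, on choosing $S$ relatively compact. So the same argument proves Rubin's classical theorem.

## 4. Open subsets of locally convex spaces

Let $E\ne0$ be a real metrizable locally convex space with an invariant metric $d$. If $E$ is normed, use the norm metric.

Take $c\in E$, $v\ne0$, $r>0$, and a closed hyperplane $H$ with $E=\mathbb Rv\oplus H$. Write $(t,u)$ for the point $c+tv+u$, where $u\in H$, and put
$$Q=\{(t,u): |t|\le2,\ d(u,0)\le r\}.$$
Let $\mu:H\to[0,1]$ be locally Lipschitz, with $\mu(u)=0$ when $d(u,0)\ge r$. Define the *shear*
$$h(t,u)=\bigl(t+\phi(t)\mu(u),\,u\bigr),\qquad\phi(t)=\max(0,1-|t|/2).$$

For fixed $u$, the first coordinate is piecewise linear in $t$, with slopes in $[\frac12,\frac32]$. So $h$ is a bijection supported in $Q$. If $\mu$ is Lipschitz on $N\subseteq H$, then $h$ is bi-Lipschitz on $\mathbb R\times N$ for the metric $|t-t'|+d(u,u')$. This metric is uniformly equivalent to $d$, and bi-Lipschitz equivalent to it when $E$ is normed.

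Thus $h$ is a locally bi-uniformly continuous homeomorphism. In a normed space it is locally bi-Lipschitz, and it is bi-Lipschitz if $\mu$ is Lipschitz. When $Q\subseteq X$, we call $h|_X$ a *shear of $X$*.

**Theorem 2.** *Let $X\subseteq E$ be nonempty and open, and let $G\le\operatorname{Homeo}(X)$ contain all shears of $X$. If $E$ is a Banach space, the bi-Lipschitz shears suffice. Then (H1)–(H3) hold and $D(X)=X$. Hence every isomorphism between two such groups is induced by a homeomorphism.*

*Proof.* Let $U\subseteq X$ be open and $c\in U$. For every $v\ne0$ close enough to $0$, we can choose $r$ so that $Q\subseteq U$. The shear with $\mu(u)=\max(0,1-d(u,0)/r)$ sends $c$ to $c+v$. So $G_Uc$ contains a neighbourhood of $c$. This gives (H1) and $D(X)=X$. It also gives (H2), on choosing $\overline U$ to miss the second point.

Fix such a $Q\subseteq U$. We show that
$$S=\{(t,u):|t|<1/3,\ d(u,0)<r/2\}$$
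is weakly flexible. Let $A\subseteq S$ be infinite, without accumulation points in $X$, and choose distinct points $(t_n,u_n)\in A$. The $t_n$ are bounded and $Q\subseteq X$ is closed in $E$, so $(u_n)$ has no convergent subsequence. Passing to a subsequence, we may assume that the $u_n$ are distinct, and uniformly separated in the Banach case.

The sets
$$K=\{u_n:n\text{ even}\},\qquad C=\{u_n:n\text{ odd}\}\cup\{u\in H:d(u,0)\ge r\}$$
are closed and disjoint. The function
$$\mu(u)=\frac{d(u,C)}{d(u,C)+d(u,K)}$$
is locally Lipschitz. In the Banach case it is Lipschitz, since $d(K,C)>0$. Its shear fixes $(t_n,u_n)$ for odd $n$. For even $n$ it moves $(t_n,u_n)$ out of $S$, because $t_n+\phi(t_n)>1/2$. This one element works for every $W$. ∎

Theorem 2 contains Theorem D of [FR], which concerns groups containing all locally bi-uniformly continuous homeomorphisms.

A shear has bounded support and moves all points parallel to one vector, so it is a "basic homeomorphism" in the sense of [FR, Definition 4.1]. By their definitions, the groups called $G_X$, $G_X^{LIP}$ (for Banach spaces) and $P_X$ in [FR] therefore contain the required shears. Theorem 2 gives reconstruction for these groups and all their overgroups, including Theorem C(b) of [FR].

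Pushing in a single direction appears in [FR, Proposition 4.7] for Cauchy sequences. With weak flexibility it handles every case. We neither need nor reprove the intermediate assertions of [FR] that these actions are flexible in the stronger sense.

## 5. The non-shrinking theorem

Let $E$ be an infinite-dimensional real normed space, with completion $\widehat E$ and closed unit ball $B$.

Consider maps $h:E\to E$ for which there are *pieces* $S_j\subseteq\widehat E$ and finite-dimensional subspaces $E_j\subseteq E$ such that:

* the pieces are weakly closed, form a locally finite family, and have bounded union;
* $h(x)-x\in E_j$ for $x\in S_j\cap E$, and $h(x)=x$ outside the pieces.

These maps generate a semigroup $\Gamma_2(E)$. Let $\Gamma_1(E)$ be generated by those whose pieces are also convex, with mutual distances bounded below by a positive constant.

These are the semigroups of [FR]; for $\Gamma_1$, take the closures in $\widehat E$ of the pieces used there. Finite-dimensionality of the $E_j$ is left implicit in their definition, but it is necessary and is used in their proofs.

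A semigroup is *non-shrinking* if none of its elements maps a closed ball into a finite union of closed balls of smaller radius.

**Theorem 3.** *(a) $\Gamma_1(E)$ is non-shrinking.*

*(b) If $\widehat E$ has a closed infinite-dimensional subspace $Z_0$ containing no isomorphic copy of $c_0$, then $\Gamma_2(E)$ is non-shrinking.*

This contains [FR, Theorem 3.1], where $Z_0$ is the closure of a subspace of $E$. The group $G_X$ of [FR] consists of restrictions of elements of $\Gamma_1(E)$. So (a) shows that it has no small sets, which is their Theorem C(a).

Besides Hahn–Banach, we use one classical result, and only for (b).

**Bessaga–Pełczyński theorem [BP].** *If a Banach space $Z$ contains no copy of $c_0$, and $\sum|f(v_n)|<\infty$ for all $f\in Z^*$, then $\sum v_n$ converges unconditionally. In particular, $\{\sum t_nv_n:|t_n|\le1\}$ is compact.*

Call a family *uniformly locally finite* if, for some $\delta>0$ and some $k$, every closed ball of radius $\delta$ meets at most $k$ members.

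Part (a) of the next lemma replaces Levin's lemma [FR, Lemma 3.5]. Part (b) is deduced in [FR] from a theorem of Fonf. Our direct proof is in the spirit of the covering arguments of Corson [C] and Fonf.

**Lemma 3.** *Let $\mathcal A$ be a locally finite family of weakly closed subsets of an infinite-dimensional Banach space $Z$, none containing $0$. Suppose that either*

*(a) $\mathcal A$ is uniformly locally finite and its members are convex, or*

*(b) $Z$ contains no copy of $c_0$.*

*Then $\mathcal A$ does not cover the unit sphere.*

*Proof.* Suppose it does. The set $\Omega=Z\setminus\bigcup\mathcal A$ is open and contains $0$. Any convex subset of $\Omega$ that meets the open unit ball lies inside that ball.

(a) Fix a subspace $N$ of dimension $k+1$ and a Euclidean norm $|\cdot|\ge\|\cdot\|$ on $N$. Let $P=\{x\in\Omega\cap N:\|x\|<1\}$.

Given $x\in P$, separate $x$ strictly, by a functional, from each of the at most $k$ members meeting the closed $\delta$-ball about $x$. Some $v\in N$ with $\|v\|=\delta$ is annihilated by all these functionals. The segment $[x-v,x+v]$ lies in $\Omega$, so $x\pm v\in P$. But
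$$\max_\pm|x\pm v|^2\ge|x|^2+\delta^2.$$
Iterating from $x=0$ contradicts the boundedness of $P$.

(b) We construct vectors $v_n$ and distinct members $A_n\in\mathcal A$ such that
$$K_n=\sum_{i\le n}[-1,1]v_i\subseteq\Omega\qquad\text{and}\qquad A_n\cap2K_n\ne\emptyset.$$
Start with $K_0=\{0\}$. The compact set $K_{n-1}$ misses the weakly closed set $\bigcup_{i<n}A_i$, and so does its sum with some weak neighbourhood of $0$. That neighbourhood contains a line $\mathbb Re$.

This line meets the sphere, so by compactness there is a least $s>0$ for which $K_{n-1}+[-s,s]e$ meets a member of $\mathcal A$. Call that member $A_n$. It differs from the earlier ones, and $v_n=se/2$ has the required properties.

Each $K_n$ lies in the unit ball, so $\sum|f(v_n)|\le\|f\|$ for all $f\in Z^*$. By the Bessaga–Pełczyński theorem, all the sets $2K_n$ lie in one compact set. It meets every $A_n$, contradicting local finiteness. ∎

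*Proof of Theorem 3.* Let $\Gamma$ be the semigroup in question, and suppose the conclusion fails. The iteration in Step 1 and the subspaces in Step 3 are adapted from [FR].

**Step 1. Some $g\in\Gamma$ maps $B$ into $\frac14B$.**

The semigroup is invariant under conjugation by translations and dilations. So some element maps $B$ into $\bigcup_{i=1}^m(x_i+rB)$, where $0<r<1$.

Send each point $y$ of this union to $y-x_i$, for the least $i$ with $y\in x_i+rB$, and fix all other points. This map is a generator of $\Gamma_1(E)$, with a single large ball as its piece. Composing, we obtain an element of $\Gamma$ mapping $B$ into $rB$. Its conjugates by dilations map $r^nB$ into $r^{n+1}B$. Compose sufficiently many of them.

**Step 2. Let $(S_j)$ be the pieces of a generator, and let $M$ be a finite-dimensional subspace. Then the sets $S_j+M$ are weakly closed and form a locally finite family. In case (a) they are convex and the family is uniformly locally finite.**

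Let $\pi:\widehat E\to M$ be a bounded projection, and let $R>0$. Since $\bigcup S_j$ is bounded, there is a compact ball $C\subseteq M$ such that every $S_j+M$ agrees with $S_j+C$ on the weakly open set $\{x:\|\pi x\|<R\}$. Adding a compact set preserves both weak closedness and local finiteness. As $R$ is arbitrary, the first assertion follows.

In case (a), convexity is clear. Let the mutual distances of the pieces be at least $\eta>0$, and let their union have diameter $\Delta$. Suppose a ball of radius $\eta/4$ contains points $s_j+m_j\in S_j+M$ for $j\in J$. Then for distinct $j,l\in J$,
$$\eta/2\le\|m_j-m_l\|\le\Delta+\eta/2.$$
Since $M$ is finite-dimensional, this bounds $|J|$ independently of the ball.

**Step 3. Off a locally finite family, $g$ moves points only along a finite-dimensional subspace.**

Write $g=h_n\circ\cdots\circ h_1$, where $h_i$ is a generator with data $(S^i_j,E^i_j)$. Put $M_0=0$ and
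$$M_i=M_{i-1}+\sum\{E^i_j:\ 0\in S^i_j+M_{i-1}\}.$$
By Step 2, each sum is finite. So $M=M_n$ is finite-dimensional.

Let $\mathcal A$ consist of those sets $S^i_j+M_{i-1}$ that do not contain $0$. By Step 2, it is a locally finite family of weakly closed sets. In case (a) it is uniformly locally finite, with convex members. Put $\Omega=\widehat E\setminus\bigcup\mathcal A$, an open set.

For $x\in\Omega\cap E$, induction on $i$ gives $h_i\circ\cdots\circ h_1(x)\in x+M_i$. Indeed, if a point of $x+M_{i-1}$ lies in $S^i_j$, then $x\in S_j^i+M_{i-1}$. This set is therefore not in $\mathcal A$, so $E^i_j\subseteq M_i$. Thus $g(x)\in x+M$.

**Step 4. The family $\mathcal A$ covers a sphere.**

For $x\in\Omega\cap B$, we have $\operatorname{dist}(x,M)\le\|g(x)\|\le\frac14$. By density, $\operatorname{dist}(x,M)\le\frac14$ for all $x\in\Omega$ with $\|x\|\le1$.

Choose finitely many norm-one functionals $f_l$ on $\widehat E$ with $\max_l|f_l(m)|\ge\|m\|/2$ for all $m\in M$. Let $L$ be their common kernel. For $x\in L$ and $m\in M$,
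$$\|x\|\le\|x+m\|+\|m\|\le3\|x+m\|.$$
So every unit vector of $L$ has distance at least $\frac13$ from $M$, and lies outside $\Omega$.

Thus $\mathcal A$ covers the unit sphere of the finite-codimensional subspace $L$. This contradicts Lemma 3, applied to the traces of $\mathcal A$ on $Z=L$ in case (a), and on $Z=L\cap Z_0$ in case (b). ∎
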